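\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short proof of Pommerenke's theorem]{A short proof of Pommerenke's theorem on Gromov hyperbolic domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Gromov hyperbolic domain, quasihyperbolic geodesic, Pommerenke's theorem, separation property, Faltensatz}

\begin{abstract}
Zhou, Rasila, and Guan proved that in a Gromov hyperbolic domain of $\mathbb{R}^n$, a quasihyperbolic geodesic has, up to a constant factor, the least diameter among the curves with the same end points. We derive this theorem, with an explicit constant, directly from the definition of hyperbolicity. The proof consists of a covering argument and one integral in polar coordinates, and uses neither uniformization nor the modulus of curve families. The separation property and Ostrowski's Faltensatz follow from the same estimate.
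\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec-1}

Let $G\subsetneq\mathbb{R}^n$, $n\geq 2$, be a domain with quasihyperbolic metric $k$, and write $d(z)=\dist(z,\partial G)$. One calls $G$ a \emph{$\delta$-hyperbolic domain} if $(G,k)$ is $\delta$-hyperbolic in Gromov's sense; the definitions are in Section \ref{sec-2}. Simply connected proper subdomains of the plane, uniform domains, and their quasiconformal images are all of this kind. By the work of Bonk, Heinonen, and Koskela \cite{BHK} and of Balogh and Buckley \cite{BB}, these domains are characterized by two properties of their quasihyperbolic geodesics: a separation property, and the Gehring--Hayman property, which says that geodesics minimize Euclidean length up to a constant factor.

The second property originates in \cite{GH}, where it was proved for hyperbolic geodesics of simply connected planar domains. Its counterpart for diameters is due to Pommerenke, see \cite[Theorem 4.20]{P}. Heinonen and N\"akki \cite{HN} carried the diameter inequality over to quasiconformal images of uniform domains, and Zhou, Rasila, and Guan \cite[Theorem 1.2]{ZRG} to all Gromov hyperbolic domains. Our purpose is to give a short proof of the last result, in the following form. Throughout the paper,
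\[
\Lambda=240\,n\,(1+\delta)^{1+1/n}.
\]

\begin{thm}\label{thm-1}
Let $G\subsetneq\mathbb{R}^n$ be a $\delta$-hyperbolic domain and let $[x,y]_k$ be a quasihyperbolic geodesic. If $\gamma$ is a curve in $G$ from $x$ to $y$, or more generally a connected subset of $G$ containing $x$ and $y$, then
\[
\diam([x,y]_k)\leq C_{po}\diam(\gamma),\qquad C_{po}=6e^{\Lambda}.
\]
In particular, $\diam([x,y]_k)\leq C_{bt}C_{po}|x-y|$ whenever $G$ is of $C_{bt}$-bounded turning.
\end{thm}

The proof in \cite{ZRG} deforms $G$ into a uniform space by means of a Busemann function. It then shows that the new space is Loewner and locally quasisymmetric to $G$, and compares moduli of curve families in the two spaces. Here we stay in $G$, and the only result that we quote is the existence of quasihyperbolic geodesics. Theorem \ref{thm-1} will be read off from the next estimate.

\begin{thm}\label{thm-2}
Let $G\subsetneq\mathbb{R}^n$ be a $\delta$-hyperbolic domain, let $\gamma\subset G$ be a connected set containing $x$ and $y$, and let $z\in[x,y]_k$. For each $a\in\mathbb{R}^n\setminus G$, there is a quasihyperbolic geodesic $\alpha$ from $z$ to a point $p\in\gamma$ such that
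\[
\int_\alpha\frac{|dw|}{|w-a|}\leq\Lambda .
\]
\end{thm}

To obtain Theorem \ref{thm-1}, one takes for $a$ a boundary point nearest to $x$. Taking instead a boundary point nearest to $z$ gives the separation property of \cite{BHK,BB}.

\begin{cor}\label{cor-1}
With $G$, $\gamma$, and $z$ as in Theorem \ref{thm-2}, some quasihyperbolic geodesic $\alpha$ from $z$ to $\gamma$ has Euclidean length $\ell(\alpha)<e^{\Lambda}d(z)$.
\end{cor}

We also recover the version of Ostrowski's Faltensatz in \cite[Theorem 1.4]{ZRG}, without appealing to the Gehring--Hayman property. By a \emph{cross-section} of $G$ we mean a connected, relatively closed set $\Sigma\subset G$ such that $G\setminus\Sigma$ has two components.

\begin{cor}\label{cor-2}
Suppose that a cross-section $\Sigma$ divides a $\delta$-hyperbolic domain $G\subsetneq\mathbb{R}^n$ into components $G_1$ and $G_2$, and that $L$ is a quasihyperbolic geodesic with both end points in $G_1$. Then from each $z\in L\cap G_2$ there is an arc $\alpha$ in $G$ to $\Sigma$ with
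\[
\ell(\alpha)\leq 6e^{2\Lambda}\min\{d(z),\diam(\Sigma)\}.
\]
\end{cor}

\begin{rem}
The proof of Theorem \ref{thm-2} has two steps.
\begin{enumerate}
\item Given any finite measure on $G$, there is a geodesic from $z$ to $\gamma$ along which the mass of quasihyperbolic balls of radius $1/2$ decays exponentially (Lemma \ref{lem-2}). This step uses hyperbolicity and no Euclidean geometry.
\item For a damped version of the measure $|u-a|^{-n}\,du$, this says that $d(w)/|w-a|$ decays exponentially along the geodesic. It remains to integrate.
\end{enumerate}
\end{rem}

\begin{rem}
The closest earlier argument that we know is the main lemma of Koskela, Lammi, and Manojlovi\'c \cite[Section 4]{KLM}, which leads to the separation property; see also \cite{BKR,KL}. The idea of joining $z$ to all points of $\gamma$, and of playing the shadows of Whitney balls against the integral of $|u-a|^{-n}$, is found there. That argument is carried out in the uniformized space of \cite{BHK}, and requires rough starlikeness, Frostman's lemma, a bound for the overlap of shadows, and H\"older's inequality. Lemma \ref{lem-2} replaces all of these. Its proof follows the familiar pattern of Cartan's lemma and of the weak type maximal inequality. Lemma \ref{lem-1} is the standard chain inequality behind visual metrics; it goes back to Frink \cite{F}, see also \cite[Chapter III.H]{BH}.

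A different, measure-free approach to the separation and Gehring--Hayman properties in doubling spaces was developed by Guo, Huang, and Wang \cite{GHW}. One of its steps bounds the diameter of a geodesic by the inner distance between its end points. That distance may be much larger than $\diam(\gamma)$.
\end{rem}

Section \ref{sec-2} fixes the notation and records the elementary inequalities that we need. The covering lemma is proved in Section \ref{sec-3}, the two theorems in Section \ref{sec-4}, and the corollaries in Section \ref{sec-5}.

\section{Preliminaries}\label{sec-2}

\subsection{Quasihyperbolic metric}
The symbols $\ell$, $\diam$, and $B(u,r)$ denote Euclidean length, diameter, and open balls. A domain $G$ is of \emph{$C_{bt}$-bounded turning} if any $x,y\in G$ are the end points of a curve in $G$ of diameter at most $C_{bt}|x-y|$.

For a rectifiable curve $\alpha$ in $G$, put $\ell_k(\alpha)=\int_\alpha|dw|/d(w)$. The \emph{quasihyperbolic distance} $k(u,v)$ is the infimum of $\ell_k(\alpha)$ over such curves from $u$ to $v$. It induces the Euclidean topology, and its open balls are denoted by $B_k(u,r)$. By \cite[Lemma 1]{GO}, the infimum is attained for all $u,v\in G$. Any minimizing curve is called a \emph{quasihyperbolic geodesic} and is written $[u,v]_k$.

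Let $a\in\mathbb{R}^n\setminus G$, and let $\alpha$ be a rectifiable curve in $G$ from $u$ to $v$. The point $w$ of $\alpha$ at arc length $s$ from $u$ satisfies $d(w)\leq|w-a|\leq|u-a|+s$. Hence
\begin{equation}\label{eq-1}
\log\Big(1+\frac{\ell(\alpha)}{|u-a|}\Big)\leq\int_\alpha\frac{|dw|}{|w-a|}\leq\ell_k(\alpha).
\end{equation}
Since $|v-a|\leq|u-a|+\ell(\alpha)$, and since $u$ and $v$ may be interchanged, we get for a quasihyperbolic geodesic $\alpha$ that
\begin{equation}\label{eq-2}
\Big|\log\frac{|v-a|}{|u-a|}\Big|\leq\int_\alpha\frac{|dw|}{|w-a|}\leq k(u,v).
\end{equation}
In the other direction, integration along the line segment from $u$ to $v$ gives
\begin{equation}\label{eq-3}
k(u,v)\leq\log\frac{d(u)}{d(u)-|u-v|}\qquad\text{if }|u-v|<d(u).
\end{equation}

\subsection{Gromov hyperbolicity}
The \emph{Gromov product} with base point $z\in G$ is
\[
(u|v)_z=\tfrac12\big(k(z,u)+k(z,v)-k(u,v)\big).
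\]
It vanishes when $z\in[u,v]_k$. The domain $G$ is \emph{$\delta$-hyperbolic}, where $\delta\geq0$, if
\begin{equation}\label{eq-4}
(u|v)_z\geq\min\{(u|w)_z,(w|v)_z\}-\delta\qquad\text{for all }u,v,w,z\in G.
\end{equation}
From now on $G$ is such a domain, and
\[
\varepsilon=\frac{1}{3(1+\delta)}.
\]
We include the usual proof of the chain inequality.

\begin{lem}\label{lem-1}
Fix $z\in G$ and put $\rho(u,v)=e^{-\varepsilon(u|v)_z}$. For all $p_0,\dots,p_m\in G$ with $m\geq1$,
\[
\rho(p_0,p_m)\leq2\sum_{i=1}^m\rho(p_{i-1},p_i).
\]
\end{lem}

\begin{proof}
We use induction on $m$, the case $m=1$ being trivial. Call the sum $S$, and let $j$ be the first index at which its partial sum exceeds $S/2$. The terms with $i<j$ add up to at most $S/2$, and so do the terms with $i>j$. By induction, $\rho(p_0,p_{j-1})\leq S$ if $j>1$, and $\rho(p_j,p_m)\leq S$ if $j<m$. Also $\rho(p_{j-1},p_j)\leq S$. At most two applications of \eqref{eq-4} now give $\rho(p_0,p_m)\leq e^{2\varepsilon\delta}S\leq e^{2/3}S\leq2S$.
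\end{proof}

\section{A covering lemma for Gromov hyperbolic domains}\label{sec-3}

\begin{lem}\label{lem-2}
Let $\gamma\subset G$ be a connected set containing $x$ and $y$, let $z\in[x,y]_k$, and let $\mu$ be a finite Borel measure on $G$. Then there is a quasihyperbolic geodesic from $z$ to a point of $\gamma$, all of whose points $w$ satisfy
\begin{equation}\label{eq-5}
\mu\big(B_k(w,1/2)\big)\leq3\mu(G)\,e^{-\varepsilon k(z,w)}.
\end{equation}
\end{lem}

\begin{proof}
Call $w\in G$ \emph{heavy} if \eqref{eq-5} fails, and suppose that every quasihyperbolic geodesic from $z$ to $\gamma$ contains a heavy point. Let $W$ be a maximal set of heavy points with mutual $k$-distances at least $1$. For $w\in W$, consider the open set
\[
U_w=\{p\in G\,|\,(w|p)_z>k(z,w)-1\}.
\]
These sets cover $\gamma$. Indeed, if $p\in\gamma$, then a geodesic $[z,p]_k$ contains a heavy point $w'$, and by maximality $k(w,w')<1$ for some $w\in W$. Thus
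\[
k(z,w)+k(w,p)<k(z,w')+k(w',p)+2=k(z,p)+2,
\]
which is the condition $p\in U_w$.

Because $\gamma$ is connected, there are $w_1,\dots,w_m\in W$, $m\geq 1$, and points $x=p_0,p_1,\dots,p_m=y$ with $p_{i-1},p_i\in U_{w_i}$ for each $i$. (The points of $\gamma$ that can be reached from $x$ by such a chain form a nonempty set which is open and closed in $\gamma$.) We take $m$ minimal, so that the $w_i$ are distinct. By \eqref{eq-4},
\[
(p_{i-1}|p_i)_z\geq k(z,w_i)-(1+\delta).
\]
Since $(x|y)_z=0$ and $2e^{\varepsilon(1+\delta)}=2e^{1/3}<3$, Lemma \ref{lem-1} yields
\[
1=\rho(x,y)\leq3\sum_{i=1}^me^{-\varepsilon k(z,w_i)}.
\]
But the $w_i$ are heavy and the balls $B_k(w_i,1/2)$ are disjoint. Therefore
\[
\mu(G)\leq3\mu(G)\sum_{i=1}^me^{-\varepsilon k(z,w_i)}<\sum_{i=1}^m\mu\big(B_k(w_i,1/2)\big)\leq\mu(G),
\]
a contradiction.
\end{proof}

\section{Proofs of Theorems \ref{thm-1} and \ref{thm-2}}\label{sec-4}

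\subsection*{Proof of Theorem \ref{thm-2}}
Let $\Omega_n$ be the volume of the unit ball of $\mathbb{R}^n$, and define a measure on $G$ by
\[
d\mu(u)=\frac{e^{-\varepsilon k(z,u)/2}}{|u-a|^n}\,du.
\]
We use \eqref{eq-2} and polar coordinates about $a$, with $s=\log(|u-a|/|z-a|)$, to find that
\begin{equation}\label{eq-6}
\mu(G)\leq n\Omega_n\int_{-\infty}^{\infty}e^{-\varepsilon|s|/2}\,ds=\frac{4n\Omega_n}{\varepsilon}.
\end{equation}
Next let $w\in G$ and $u\in B(w,d(w)/3)$. Then $|u-a|\leq\frac43|w-a|$, and \eqref{eq-3} gives $k(w,u)<\log\frac32<\frac12$. Integrating over this Euclidean ball and using $e^{-\varepsilon/4}\geq\frac34$, we obtain
\begin{equation}\label{eq-7}
\mu\big(B_k(w,1/2)\big)\geq\frac34\,\Omega_n\Big(\frac{d(w)}{4|w-a|}\Big)^ne^{-\varepsilon k(z,w)/2}.
\end{equation}

Let $\alpha$ be the geodesic from $z$ to a point $p\in\gamma$ provided by Lemma \ref{lem-2}. Together, \eqref{eq-5}, \eqref{eq-6}, and \eqref{eq-7} show that
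\[
\frac{d(w)}{|w-a|}\leq4\Big(\frac{16n}{\varepsilon}\Big)^{1/n}e^{-\varepsilon k(z,w)/(2n)}\qquad\text{for all }w\in\alpha.
\]
Parametrize $\alpha$ by its quasihyperbolic arc length $t=k(z,w)$, so that $|dw|=d(w)\,dt$. Then
\[
\int_\alpha\frac{|dw|}{|w-a|}\leq4\Big(\frac{16n}{\varepsilon}\Big)^{1/n}\int_0^\infty e^{-\varepsilon t/(2n)}\,dt
=24n\,(48n)^{1/n}(1+\delta)^{1+1/n}.
\]
This is at most $\Lambda$, because $48n\leq10^n$ for $n\geq2$.
\qed

\subsection*{Proof of Theorem \ref{thm-1}}
We may assume that $R=\diam(\gamma)$ is finite. Choose $a\in\partial G$ with $|x-a|=d(x)$.

Suppose first that $d(x)\leq2R$. Then $|p-a|\leq3R$ for all $p\in\gamma$. For each $z\in[x,y]_k$, Theorem \ref{thm-2} and \eqref{eq-2} give a point $p\in\gamma$ with
\[
|z-a|\leq e^{\Lambda}|p-a|\leq3e^{\Lambda}R.
\]
Hence $\diam([x,y]_k)\leq6e^{\Lambda}R$.

If $d(x)>2R$, then $|x-y|\leq R<d(x)/2$, and \eqref{eq-1} and \eqref{eq-3} give
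\[
\diam([x,y]_k)\leq\ell([x,y]_k)\leq d(x)\big(e^{k(x,y)}-1\big)\leq\frac{d(x)\,|x-y|}{d(x)-|x-y|}\leq2R.
\]

This proves the first assertion. For the second, apply the first to a curve $\gamma$ with $\diam(\gamma)\leq C_{bt}|x-y|$.
\qed

\section{Proofs of Corollaries \ref{cor-1} and \ref{cor-2}}\label{sec-5}

\subsection*{Proof of Corollary \ref{cor-1}}
Apply Theorem \ref{thm-2} with a point $a\in\partial G$ for which $|z-a|=d(z)$. By \eqref{eq-1}, the resulting geodesic satisfies $\ell(\alpha)\leq(e^{\Lambda}-1)d(z)$.
\qed

\subsection*{Proof of Corollary \ref{cor-2}}
Each of the two subarcs into which $z$ divides $L$ runs from $G_2$ to $G_1$, and so meets $\Sigma$. Thus $z$ lies on a quasihyperbolic geodesic $[x,y]_k\subset L$ with $x,y\in\Sigma$. Theorem \ref{thm-1} with $\gamma=\Sigma$ gives $|z-x|\leq C_{po}\diam(\Sigma)$.

If $|z-x|<d(z)$, then the line segment from $z$ to $x$ lies in $G$ and has length at most $\min\{d(z),C_{po}\diam(\Sigma)\}$. Otherwise $d(z)\leq C_{po}\diam(\Sigma)$, and Corollary \ref{cor-1} gives an arc $\alpha$ from $z$ to $\Sigma$ with
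\[
\ell(\alpha)\leq e^{\Lambda}d(z)\leq e^{\Lambda}C_{po}\min\{d(z),\diam(\Sigma)\}.
\]
Since $e^{\Lambda}C_{po}=6e^{2\Lambda}$, the required bound holds in both cases.
\qed

\end{document}
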